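\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand\bE{\mathbb{E}}
\newcommand\bP{\mathbb{P}}
\newcommand\bR{\mathbb{R}}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cM{\mathcal{M}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Stochastic reaction-diffusion systems with mass control]{Global solvability of stochastic reaction-diffusion systems with mass control and quadratic growth in arbitrary dimension}
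\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60H15, 35K57, 35R60, 35R11}
\keywords{Stochastic reaction-diffusion systems, mass control, global existence, super-linear noise, nonlocal operators}

\begin{abstract}
We prove that stochastic reaction-diffusion systems with quasi-positive, mass-controlled and quadratic reactions have unique global bounded solutions, in every dimension and for arbitrary diffusion coefficients. No entropy or triangular structure is required. Reactions of any polynomial order are admitted if their intermediate sums are at most quadratic. The diffusion may be local or nonlocal, the noise may be rough in space, and its coefficient may grow super-linearly in the whole subcritical range known for a single equation. The proof rests on a deterministic barrier which turns a weighted mass of the solution into a supermartingale.
\end{abstract}

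\maketitle

\section{Introduction}

We study the global solvability of stochastic reaction-diffusion systems in which the total mass is under control. The model problem is
\begin{equation}\label{eq_intro}
\begin{cases}
du_i=\big(\nu_iLu_i+f_i(u)\big)dt+\sigma_i(u)\,dW, &(t,x)\in(0,\infty)\times D,\\
u_i(0,x)=u_{0i}(x)\geq0, &x\in D,
\end{cases}
\end{equation}
for $i=1,\dots,m$, where
\begin{itemize}
\item $D$ is a torus or a bounded $C^{1,1}$ domain of any dimension $d\geq1$,
\item $L$ is the Laplacian or the fractional Laplacian, of order $\alpha\in(0,2]$, and $\nu_1,\dots,\nu_m$ are arbitrary positive numbers,
\item $W$ is a Gaussian noise, white in time, whose spatial covariance may have a singularity of order $\beta<\alpha$,
\item $f$ and $\sigma$ preserve nonnegativity, and $|\sigma_i(u)|\leq K(1+|u|)^{1+\lambda}$ with $\lambda\geq0$.
\end{itemize}

We begin with the reactions. Models from chemistry and population dynamics usually satisfy the \emph{mass control} condition
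\begin{equation}\label{eq_mass}
\sum_{i=1}^m c_if_i(u)\leq K(1+|u|),\qquad c_i>0,
\end{equation}
while no single $f_i$ has a good sign. The standard example is the reversible reaction $A_1+A_3\rightleftharpoons A_2+A_4$, for which
\begin{equation}\label{eq_four}
f_i(u)=(-1)^i(u_1u_3-u_2u_4),\qquad i=1,\dots,4.
\end{equation}
Condition \eqref{eq_mass} yields a bound in $L_1$. With respect to this bound, quadratic reactions are critical if $d=\alpha$ and supercritical if $d>\alpha$.

For $\sigma=0$ there is a large literature, surveyed in \cite{P10}. When the $\nu_i$ differ, \eqref{eq_mass} alone does not prevent blow-up \cite{PS00}. Global existence under a triangular structure goes back to \cite{HMP87,M89}; see \cite{MT20} for more general intermediate sum conditions. Quadratic systems were treated in \cite{GV10} for $d\leq2$, and in \cite{Ka90,So18,CGV19} in all dimensions under a conservation law or an entropy inequality. Fellner, Morgan and Tang \cite{FMT20} then proved that mass control suffices in all dimensions, even for slightly super-quadratic growth. The exponent $2$ cannot be raised uniformly in the dimension \cite{PS23}. Fractional diffusion in the whole space is considered in \cite{NT25}.

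Much less is known in the presence of noise. The results of \cite{C03,AV24} require dissipativity or coercivity conditions, which \eqref{eq_four} does not satisfy. Suitably chosen transport noise delays blow-up with high probability \cite{A24}, and a general local theory is developed in \cite{AGV26}. The two works closest to this paper are the following. Leocata and Vovelle \cite{LV24} obtained global solutions for the quadratic system \eqref{eq_four} with multiplicative noise in dimension two. Milesis and Salins \cite{MS26} obtained global solutions under a triangular control of mass, a condition which excludes \eqref{eq_four}. To our knowledge, the quadratic case has remained open for $d\geq3$, even for finitely many Wiener processes and Lipschitz $\sigma_i$.

Super-linear noise has been studied for a single equation without reaction. For space-time white noise and $L=\partial_x^2$, solutions are global if $\lambda<1/2$ and may explode if $\lambda>1/2$ \cite{Mu91,Mu00}. For a covariance of order $\beta$, global existence for $\lambda<(\alpha-\beta)/2d$ was proved in \cite{F99} for the Laplacian, and by Kim and Ryu \cite{KR25} for the Dirichlet problem with nonlocal operators. The endpoint for second-order operators was reached in \cite{S25,SZ25}.

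The contributions of this paper are as follows.

\vspace{1mm}
$(1)$ Theorem \ref{thm_main}: Global solvability.

There is $\gamma_*>2$ such that \eqref{eq_intro} has a unique global solution whenever \eqref{eq_mass} holds, the reactions have intermediate sums of order $\gamma<\gamma_*$, and
$$
0\leq\lambda<\frac{\alpha-\beta}{2d}.
$$
This covers all quadratic systems with mass control and all triangular systems of polynomial growth. If $\lambda=0$, then all moments of the supremum of the solution are finite.

\vspace{1mm}
$(2)$ Proposition \ref{prop_morrey}: A Morrey-type estimate.

Let $z=\sum_ic_iu_i$. As long as the mass of $z$ stays bounded, every moment of $e^{sL}z(t)(x)$ grows at most like $s^{-\mu}$ as $s\downarrow0$, where $\mu<1$. The exponent $\mu=1$ is the critical one for quadratic reactions.

\vspace{1mm}
The deterministic proofs do not carry over directly. They either solve a backward equation whose coefficient depends on $u$, which destroys adaptedness, or give bounds that are nonlinear in the forcing term, which cannot be closed when the forcing is a stochastic convolution of $u$.

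We use instead the idea behind the result of \cite{KR25} on super-linear noise. There the equation is tested against a power of the distance to the boundary, which is a barrier for all operators of the class at once. This makes a weighted mass a nonnegative supermartingale, and $|u|^\lambda$ can then be treated as a coefficient in a weighted $L_{1/\lambda}$ space. The use of the mass for this purpose originates in \cite{Mu91,K99}. In our problem the diffusion term in the equation for $z$ is $L(az)$, where $a$ is random and merely measurable, with values between $\min\nu_i$ and $\max\nu_i$. We construct a deterministic barrier for all such $a$ at once, which is singular at one space-time point rather than tied to the boundary (Lemma \ref{lem_barrier}).

Other ingredients also have deterministic ancestors. The gain $\mu<1$ plays the role of the H\"older estimate in \cite{FMT20}, and is akin to the anomalous exponent of Barenblatt's equation \cite{KPV91}. Lemma \ref{lem_energy} is a localized forward version of the $L_2$ duality estimate of \cite{PS00}. The treatment of intermediate sums by maximal regularity follows \cite{HMP87,M89}.

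The paper is organized as follows. Section \ref{sec_pre} describes the operators and the noise, and Section \ref{sec_main} contains the main result. The estimates for $z$ are proved in Section \ref{sec_z}, and the main result in Section \ref{sec_proof}. Local solvability and nonnegativity are treated in Appendix \ref{app}.

We close with notation. For $u\in\bR^m$ we put $|u|=\sum_i|u_i|$, and $\bR^m_+=[0,\infty)^m$. The norm of $l_2$ is also written $|\cdot|$. We write $L_p=L_p(D)$, $(\phi,\phi')=\int_D\phi\phi'\,dx$ and $d_x=\mathrm{dist}(x,\partial D)$. On the torus, $|x-y|$ is the geodesic distance. For a random variable $X$, set $[X]_p=(\bE|X|^p)^{1/p}$. The letter $N$ denotes constants which may change from line to line. We fix a probability space with a filtration $(\cF_t)$ satisfying the usual conditions and independent $(\cF_t)$-Wiener processes $w^{jk}$, $j,k\geq1$.

\section{Preliminaries}\label{sec_pre}

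\subsection{Diffusion operator}

Throughout the paper we are in one of the following cases.
\begin{itemize}
\item[(a)] $\alpha=2$ and $L=\Delta$. Either $D$ is a flat torus, or $D$ is a bounded $C^{1,1}$ domain and the Neumann or the Dirichlet condition is imposed.
\item[(b)] $\alpha\in(0,2)$, $D$ is a bounded $C^{1,1}$ domain, and $L=-(-\Delta)^{\alpha/2}$ with zero exterior condition.
\end{itemize}
The operator $L$ is self-adjoint in $L_2$ and has compact resolvent. The semigroup $P_s=e^{sL}$ has a symmetric kernel $G_s(x,y)\geq0$, and $P_s1\leq1$. Let $\cC=C(\overline D)$ in the periodic and Neumann cases, and $\cC=C_0(D)$ otherwise. Then $P_s$ is strongly continuous on $\cC$. Put
$$
\Gamma_s(x):=s^{-d/\alpha}\big(1+s^{-1/\alpha}|x|\big)^{-d-\alpha}.
$$

We use the following known bounds for $0<s\leq1$. In case (a),
\begin{equation}\label{eq_gauss}
N_0^{-1}b_ss^{-d/2}e^{-N_0|x-y|^2/s}\leq G_s(x,y)\leq N_0b_ss^{-d/2}e^{-|x-y|^2/(N_0s)},
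\end{equation}
where $b_s=1$ in the periodic and Neumann cases \cite{GS11}, and $b_s=1\wedge(d_xd_y/s)$ in the Dirichlet case \cite{Z02,Son04}. In case (b), by \cite{CKS10},
\begin{equation}\label{eq_stable}
N_0^{-1}b_s\Gamma_s(x-y)\leq G_s(x,y)\leq N_0b_s\Gamma_s(x-y),
\end{equation}
where $b_s=(1\wedge d_x^\alpha/s)^{1/2}(1\wedge d_y^\alpha/s)^{1/2}$.

\begin{lemma}\label{lem_kernel}
$(i)$ $G_s(x,y)\leq N\Gamma_s(x-y)$ for $s\leq1$, and $G_s\leq N(s\wedge1)^{-d/\alpha}$ for all $s>0$.

$(ii)$ There is $\Lambda\geq2$ such that, for each $\eta>0$,
$$
G_r(x,y)\leq N(\eta)G_s(x,y)\quad\text{if}\quad \eta s\leq r\leq s/\Lambda,\quad s\leq1.
$$

$(iii)$ If $r\leq s$, then $\int\Gamma_r(x-y)\Gamma_s(y-x_0)\,dy\leq N\Gamma_s(x-x_0)$, where the integral is over $\bR^d$ or the torus.
\end{lemma}

\begin{proof}
Assertion $(i)$ follows from \eqref{eq_gauss}, \eqref{eq_stable} and the semigroup property. Since $b_r\leq\eta^{-1}b_s$ for $\eta s\leq r\leq s$, the same bounds give $(ii)$ with $\Lambda=2\vee N_0^2$.

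For $(iii)$, note that $\Gamma_s(y-x_0)\leq N\Gamma_s(x-x_0)$ if $|x-x_0|\leq s^{1/\alpha}$ or $|y-x_0|\geq|x-x_0|/2$. In the remaining case $|x-y|\geq|x-x_0|/2$, so that
$$
\Gamma_r(x-y)\leq Nr|x-x_0|^{-d-\alpha}\leq N\Gamma_s(x-x_0).
$$
It remains to use $\int\Gamma_r\leq N$.
\end{proof}

Given $s\in(0,1]$ and $x_0\in D$, we use the weight and the norm
\begin{equation}\label{eq_psi}
\psi:=\Gamma_s(\cdot-x_0),\qquad \|\phi\|_\psi^2:=\int_D\psi\phi^2\,dx.
\end{equation}
We have $\int_D\psi\,dx\leq N$. By Lemma \ref{lem_kernel} and the inequality $(P_r\phi)^2\leq P_r(\phi^2)$,
\begin{equation}\label{eq_contr}
P_r\psi\leq N\psi,\qquad \|P_r\phi\|_\psi\leq N\|\phi\|_\psi\qquad(r\leq s).
\end{equation}
The next lemma says that $L$ is almost symmetric with respect to this weight.

\begin{lemma}\label{lem_comm}
Let $z,v\in L_2$ satisfy $0\leq v\leq\nu z$, and let $\cE=\int_0^s\|P_rz\|_\psi^2\,dr$. Then
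$$
\int_0^s\big|(\psi P_rz,LP_rv)-(\psi P_rv,LP_rz)\big|\,dr\leq N\nu s^{-1/2}\cE^{1/2}\|z\|_\psi,
$$
where $N=N(D,L)$.
\end{lemma}

\begin{proof}
We first find a nonnegative symmetric form $\cD$ such that, for $\phi,\phi'$ in the domain of $L$,
\begin{equation}\label{eq_form}
|(\psi\phi,L\phi')+\cD(\phi,\phi')|\leq Ns^{-1/2}\|\phi\|_\psi\,\cD(\phi',\phi')^{1/2}.
\end{equation}
In case (a), take $\cD(\phi,\phi')=\int_D\psi\nabla\phi\cdot\nabla\phi'\,dx$ and use $|\nabla\psi|\leq Ns^{-1/2}\psi$.

In case (b), extend $\phi,\phi'$ by zero and write $\delta\phi=\phi(x)-\phi(y)$, $\bar\phi=(\phi(x)+\phi(y))/2$. With $J=c(d,\alpha)|x-y|^{-d-\alpha}$ we have
$$
(\psi\phi,L\phi')=-\iint\delta(\psi\phi)\,\delta\phi'\,J\,dxdy,\qquad \delta(\psi\phi)=\bar\psi\,\delta\phi+\bar\phi\,\delta\psi .
$$
Take $\cD(\phi,\phi')=\iint\bar\psi\,\delta\phi\,\delta\phi'J\,dxdy$. By the Cauchy-Schwarz inequality and symmetry, \eqref{eq_form} follows from
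$$
\int_{\bR^d}\frac{(\delta\psi)^2}{\bar\psi}\,J\,dy\leq Ns^{-1}\psi(x).
$$
To prove this for the part $|x-y|\leq s^{1/\alpha}$, use $|\delta\psi|\leq Ns^{-1/\alpha}|x-y|\psi(x)$. For the other part, use $(\delta\psi)^2\leq4\bar\psi^2$, $J\leq Ns^{-1}\Gamma_s(x-y)$ and Lemma \ref{lem_kernel} $(iii)$.

Now \eqref{eq_form} gives
$$
\partial_r\|P_r\phi\|_\psi^2\leq-\cD(P_r\phi,P_r\phi)+Ns^{-1}\|P_r\phi\|_\psi^2 .
$$
Hence $\int_0^s\cD(P_r\phi,P_r\phi)\,dr\leq N\|\phi\|_\psi^2$ by \eqref{eq_contr}. In the difference to be estimated the form $\cD$ cancels. Since $0\leq P_rv\leq\nu P_rz$, the claim follows from \eqref{eq_form} and the Cauchy-Schwarz inequality in $r$.
\end{proof}

For $\nu>0$ and $h\in(0,\infty]$ define
$$
R^{\nu,h}\phi(t):=\int_0^te^{-(t-r)/h}P_{\nu(t-r)}\phi(r)\,dr .
$$

\begin{lemma}\label{lem_mr}
Let $p\in(1,\infty)$ and $0<t\leq T$. Then
$$
\|LR^{\nu,h}\phi\|_{L_p((0,t)\times D)}\leq N\|\phi\|_{L_p((0,t)\times D)},
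$$
where $N$ is independent of $h$ and $t$.
\end{lemma}

\begin{proof}
For $h=\infty$ this is the maximal $L_p$-regularity theorem of Lamberton \cite{L87}, valid for any self-adjoint semigroup that is contractive on $L_1$ and $L_\infty$. For $h<\infty$ we have $R^{\nu,h}=R^{\nu,\infty}(I-h^{-1}R^{\nu,h})$, and $h^{-1}R^{\nu,h}$ is a contraction in $L_p((0,t)\times D)$.
\end{proof}

\subsection{Noise}

Let $e_1,e_2,\dots$ be bounded measurable functions on $D$. For an $l_2$-valued function $g=(g^j)$ we write
$$
g\,dW:=\sum_{j,k}g^je_k\,dw^{jk}_t,\qquad \|g\|_\cH^2:=\sum_{j,k}(g^j,e_k)^2 .
$$
Thus $W$ is a sequence of independent copies of a noise with spatial covariance $\sum_ke_k(x)e_k(y)$. The quadratic variation of $\int(g\,dW,\phi)$ is $\int\|\phi g\|_\cH^2\,dt$.

\begin{assumption}[$\beta$]\label{ass_noise}
We have $0\leq\beta\leq d$ and $\beta<\alpha$. With $q:=2d/(2d-\beta)\in[1,2]$,
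$$
\sum_k(\phi,e_k)^2\leq K\|\phi\|_{L_q}^2\qquad\text{for all }\phi\in L_q .
$$
\end{assumption}

\begin{example}
$(i)$ If $\sum_ke_k^2$ is bounded, the assumption holds with $\beta=0$. This includes Wiener processes independent of $x$.

$(ii)$ If the covariance is bounded in absolute value by $N|x-y|^{-\beta}$ with $0<\beta<d\wedge\alpha$, the assumption follows from the Hardy-Littlewood-Sobolev inequality. See \cite[Section 2.3]{KR25} for the series representation of such a spatially homogeneous noise.

$(iii)$ If $d=1<\alpha$ and $(e_k)$ is an orthonormal basis of $L_2$, then $W$ is space-time white noise, and the assumption holds with $\beta=1$.
\end{example}

In the rest of this section Assumption \ref{ass_noise} is in force, and $\chi:=(1-\beta/\alpha)/2>0$.

\begin{lemma}\label{lem_noise}
Let $\lambda_0\geq0$, $\beta+2d\lambda_0\leq d$, and $|g|\leq\xi\zeta$ with $\xi,\zeta\geq0$. Then
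$$
\|G_s(x,\cdot)g\|_\cH^2\leq N(s\wedge1)^{-(\beta+2d\lambda_0)/\alpha}\|\xi\|_{L_{1/\lambda_0}}^2P_s(\zeta^2)(x).
$$
\end{lemma}

\begin{proof}
Since $q\leq2$, Minkowski's inequality gives $\|\phi g\|_\cH^2\leq K\|\phi|g|\|_{L_q}^2$. Define $b\in[1,\infty]$ by $1/b=1-\beta/d-2\lambda_0$, so that $1/q=1/2b+\lambda_0+1/2$. By H\"older's inequality,
$$
\|G_s(x,\cdot)\xi\zeta\|_{L_q}^2\leq\|G_s(x,\cdot)\|_{L_b}\|\xi\|_{L_{1/\lambda_0}}^2P_s(\zeta^2)(x).
$$
Finally, $\|G_s(x,\cdot)\|_{L_b}\leq N(s\wedge1)^{-(1-1/b)d/\alpha}$ by Lemma \ref{lem_kernel} $(i)$.
\end{proof}

\begin{lemma}\label{lem_conv}
Let $g$ be predictable with $|g|\leq H$ for a constant $H$, and let
$$
Z(t):=\int_0^te^{-(t-r)/h}P_{\nu(t-r)}\big(g(r)\,dW_r\big),\qquad h\in(0,\infty].
$$
Then $Z$ has a version with continuous paths in $\cC$. For $p\geq2$, $t\leq T$ and $x\in D$,
$$
[Z(t,x)]_p\leq NH(h\wedge1)^{\chi},\qquad \Big[\sup_{t\leq T}\|Z(t)\|_{L_\infty}\Big]_p\leq NH(h\wedge1)^{\chi/2},
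$$
where $N$ is independent of $h$ and $H$.
\end{lemma}

\begin{proof}
The first bound follows from the Burkholder-Davis-Gundy inequality and Lemma \ref{lem_noise} with $\lambda_0=0$. Define $Y$ like $Z$, with the additional factor $(t-r)^{-\chi/2}$ in the integrand. The same argument gives $[Y(t,x)]_p\leq NH(h\wedge1)^{\chi/2}$. By the factorization formula \cite[Theorem 5.10]{DZ14},
$$
Z(t)=c(\chi)\int_0^t(t-r)^{\chi/2-1}e^{-(t-r)/h}P_{\nu(t-r)}Y(r)\,dr .
$$
We may assume $p>2(1+d/\alpha)/\chi$. Since $\|P_s\|_{L_p\to L_\infty}\leq N(s\wedge1)^{-d/\alpha p}$, H\"older's inequality and density show that $Y\mapsto Z$ is bounded from $L_p((0,T)\times D)$ to $C([0,T];\cC)$, uniformly in $h$. The lemma is proved.
\end{proof}

\section{Main results}\label{sec_main}

The coefficients $f_i$ (real-valued) and $\sigma_i$ ($l_2$-valued) may depend on $(\omega,t,x)$, predictably in $(\omega,t)$ and measurably in $x$. These arguments are omitted. We put $\nu_-=\min_i\nu_i$ and $\nu_+=\max_i\nu_i$.

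\begin{assumption}[$\gamma,\lambda$]\label{ass_coef}
The functions $f_i$ and $\sigma_i$ are Lipschitz in $u$ on bounded subsets of $\bR^m_+$, uniformly in $(\omega,t,x)$. For all $u\in\bR^m_+$ and all $i$, the following hold.

$(i)$ (Quasi-positivity) If $u_i=0$, then $f_i(u)\geq0$ and $\sigma_i(u)=0$.

$(ii)$ (Mass control) Inequality \eqref{eq_mass} holds with constants $c_i>0$.

$(iii)$ (Intermediate sums) There are constants $b_{ij}$, $j\leq i$, with $b_{ii}>0$, and $\ell\geq1$, such that
$$
\sum_{j\leq i}b_{ij}f_j(u)\leq K(1+|u|)^\gamma,\qquad f_i(u)\leq K(1+|u|)^\ell .
$$

$(iv)$ (Growth of the noise) $|\sigma_i(u)|\leq K(1+|u|)^{1+\lambda}$.
\end{assumption}

\begin{definition}
A \emph{global solution} of \eqref{eq_intro} is an adapted process $u$ with nonnegative components and paths in $C([0,\infty);\cC^m)$ such that, for all $i$ and $t$ (a.s.),
\begin{equation}\label{eq_mild}
u_i(t)=P_{\nu_it}u_{0i}+\int_0^tP_{\nu_i(t-r)}f_i(u(r))\,dr+\int_0^tP_{\nu_i(t-r)}\big(\sigma_i(u(r))\,dW_r\big).
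\end{equation}
The stochastic integral is defined by stopping when $u$ becomes large.
\end{definition}

We can now state the main result. It is proved in Section \ref{sec_proof}.

\begin{theorem}\label{thm_main}
There is a number $\gamma_*>2$, depending only on $D$, $L$ and $\nu_+/\nu_-$, with the following property. Suppose that Assumptions \ref{ass_noise} $(\beta)$ and \ref{ass_coef} $(\gamma,\lambda)$ hold with
\begin{equation}\label{eq_range}
1\leq\gamma<\gamma_*,\qquad 0\leq\lambda<\frac{\alpha-\beta}{2d}.
\end{equation}

$(i)$ For every $\cF_0$-measurable $\cC^m$-valued $u_0$ with nonnegative components, \eqref{eq_intro} has a unique global solution.

$(ii)$ There is $\delta_0>0$ such that, if $|u_0|\leq K$, then for every $T<\infty$
\begin{equation}\label{eq_moment}
\bE\sup_{t\leq T,\,x\in D}|u(t,x)|^{\delta_0}<\infty .
\end{equation}
If $\lambda=0$, then \eqref{eq_moment} holds for every $\delta_0>0$.

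If $d=1<\alpha$, one can take $\gamma_*=1+\alpha$.
\end{theorem}

\begin{example}
The reactions below satisfy Assumption \ref{ass_coef} $(i)$--$(iii)$ with $\gamma\leq2$. Thus the theorem applies to them for all $d$ and all $\nu_i$.

$(i)$ Quasi-positive reactions with mass control and $f_i(u)\leq K(1+|u|)^2$. Take $b_{ij}=\delta_{ij}$. This includes \eqref{eq_four}, and Lotka-Volterra systems with a skew-symmetric interaction matrix.

$(ii)$ Quasi-positive reactions of polynomial growth with a triangular control of mass, that is, $b_{ij}\geq0$ and $\gamma=1$. Adding the rows gives \eqref{eq_mass}.

$(iii)$ The mass-action system for $A_1+A_2\rightleftharpoons n_1B_1+\dots+n_lB_l$, with arbitrary integers $n_j\geq1$. List the species $B_j$ first. Then $f_{B_j}$ is bounded above by a quadratic function, and $f_{B_1}+n_1f_{A_i}=0$.
\end{example}

\begin{remark}
Neither restriction in \eqref{eq_range} can be dropped. For $d=\beta=1$ and $\alpha=2$ we require $\lambda<1/2$, and explosion occurs for $\lambda>1/2$ already when $m=1$ and $f=0$ \cite{Mu00}. By \cite{PS23}, no $\gamma_*>2$ works in all dimensions, even without noise.

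We do not treat the endpoint $\lambda=(\alpha-\beta)/2d$, which is known for a single second-order equation \cite{S25,SZ25}. Transport noise is not covered either.
\end{remark}

\section{Estimates for the total concentration}\label{sec_z}

In this section and the next we suppose that Assumptions \ref{ass_noise} and \ref{ass_coef} hold, that $\lambda$ satisfies \eqref{eq_range}, and that $|u_0|\leq K$. We replace $u_i$ by $c_iu_i$ and change time linearly. This alters only $K$ and $b_{ij}$, and allows us to assume
$$
c_1=\dots=c_m=1,\qquad \nu_-=\Lambda,
$$
where $\Lambda\geq2$ is taken from Lemma \ref{lem_kernel}.

Fix $T<\infty$ and $M>K\vee1$. By Lemma \ref{lem_local}, there is a nonnegative solution $u$ up to the first time $\tau_M$ at which $\sup_x|u|$ reaches $M$. From now on, constants $N$ may depend on $T$, $p$ and the data, but never on $M$ or on the number $S$ introduced below. Set
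$$
z:=\sum_iu_i,\qquad v:=\sum_i\nu_iu_i,\qquad F:=\sum_if_i(u),\qquad g:=\sum_i\sigma_i(u).
$$
On $[0,\tau_M]$ these functions are bounded, and
\begin{equation}\label{eq_struct}
\Lambda z\leq v\leq\nu_+z,\qquad F\leq K(1+z),\qquad |g|\leq N(1+z)^\lambda(1+z).
\end{equation}
Testing \eqref{eq_mild} with the eigenfunctions of $L$, we find that for every $r>0$
\begin{equation}\label{eq_Pz}
dP_rz=(LP_rv+P_rF)\,dt+P_r(g\,dW)\quad\text{in }L_2 .
\end{equation}
Likewise, if $\phi$ is nonrandom and $C^1$ in $t$ with values in the domain of $L$, then
\begin{equation}\label{eq_weak}
d(z,\phi)=\Big(\sum_i(u_i,\partial_t\phi+\nu_iL\phi)+(F,\phi)\Big)dt+(g\,dW,\phi).
\end{equation}
Finally, put
$$
\kappa:=1-\frac{\beta+2d\lambda}{\alpha}>0 .
$$
If $\beta+2d\lambda\leq d$, then Lemma \ref{lem_noise} and \eqref{eq_struct} give
\begin{equation}\label{eq_g}
\|G_r(x,\cdot)g\|_\cH^2\leq Nr^{\kappa-1}\|1+z\|_{L_1}^{2\lambda}\,P_r\big((1+z)^2\big)(x),\qquad r\leq1 .
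\end{equation}
The condition $\beta+2d\lambda\leq d$ is satisfied if $d\geq\alpha$, and also if $\lambda=0$.

\subsection{A barrier for all diffusion coefficients}

Let $y_*:=4\Lambda\nu_+$. Let $\Theta$ be the continuous function on $[0,\infty)$ which vanishes outside $(1,y_*)$, equals $1$ on $[\Lambda,2\nu_+]$, and is linear on $[1,\Lambda]$ and on $[2\nu_+,y_*]$. For $\eps\in(0,1/2)$, $x\in D$ and $0<s\leq1/y_*$, define
\begin{equation}\label{eq_phi}
\phi_s^x:=s^{1-\eps}\int_0^\infty\Theta(y)G_{sy}(x,\cdot)\,dy=s^{-\eps}\int_0^\infty\Theta(r/s)G_r(x,\cdot)\,dr .
\end{equation}
This is a smooth function of $s$ with values in the domain of $L$.

\begin{lemma}\label{lem_barrier}
There is $\eps=\eps(D,L,\nu_+)\in(0,1/2)$ such that
\begin{equation}\label{eq_super}
\partial_s\phi_s^x-\nu L\phi_s^x\geq\frac{\eps}{s}\,\phi_s^x\qquad\text{for all }\nu\in[\Lambda,\nu_+].
\end{equation}
Moreover,
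\begin{equation}\label{eq_two}
N^{-1}s^{1-\eps}G_s(x,\cdot)\leq\phi_s^x\leq Ns^{1-\eps}\Gamma_s(x-\cdot).
\end{equation}
\end{lemma}

\begin{proof}
We write $G_r=G_r(x,\cdot)$ and $\phi_s=\phi_s^x$. Use $LG_r=\partial_rG_r$ and integrate by parts in the last expression of \eqref{eq_phi}. This gives
\begin{equation}\label{eq_ident}
\partial_s\phi_s-\nu L\phi_s=s^{-\eps}\int_0^\infty(\nu-y)\Theta'(y)G_{sy}\,dy-\frac\eps s\phi_s .
\end{equation}
The function $(\nu-y)\Theta'(y)$ is nonnegative. Indeed, $\Theta$ increases only where $y\leq\nu$, and decreases only where $y\geq\nu$. On $(2\nu_+,y_*)$ this function is at least $\nu_+/y_*$.

If $y\in[1,2\nu_+]$ and $y'\in[y_*/2,y_*]$, then $y'/y_*\leq y\leq y'/\Lambda$. Hence $G_{sy}\leq NG_{sy'}$ by Lemma \ref{lem_kernel} $(ii)$. Therefore
$$
\int_0^\infty\Theta(y)G_{sy}\,dy\leq N\int_{2\nu_+}^{y_*}G_{sy}\,dy\leq N_1\int_0^\infty(\nu-y)\Theta'(y)G_{sy}\,dy,
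$$
where $N_1\geq2$ is independent of $\eps$ and $\nu$. Thus the first term on the right of \eqref{eq_ident} is at least $\phi_s/(N_1s)$, and \eqref{eq_super} holds with $\eps=1/(2N_1)$.

The lower bound in \eqref{eq_two} follows from $G_s\leq NG_{sy}$ for $y\in[\Lambda,2\nu_+]$. The upper bound follows from Lemma \ref{lem_kernel} $(i)$. The lemma is proved.
\end{proof}

We fix this $\eps$ and define
\begin{equation}\label{eq_mu}
\mu:=\begin{cases}1-\eps&\text{if }d\geq\alpha,\\ d/\alpha&\text{if }d<\alpha,\end{cases}\qquad\qquad \gamma_*:=1+\frac1\mu .
\end{equation}
In both cases $\mu<1$ and $\mu\leq d/\alpha$. In particular, $\gamma_*>2$.

\subsection{Energy and mass}

The martingale obtained by testing with $\phi_s^x$ is not controlled by local averages of $z$ alone. We also need local averages of $z^2$.

\begin{lemma}\label{lem_energy}
Suppose $\beta+2d\lambda\leq d$. Let $s\leq1$, let $\psi$ be as in \eqref{eq_psi}, and set
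$$
\cE_t:=\int_0^s\|P_rz(t)\|_\psi^2\,dr,\qquad \vartheta_t:=s^\kappa\|1+z(t)\|_{L_1}^{2\lambda}.
$$
Then on $[0,T\wedge\tau_M]$ the process $\cE$ is an It\^o process, and its martingale part $\cM$ satisfies
\begin{align*}
d\cE_t&\leq\Big(N(1+s^{-1}\cE_t)-\|z\|_\psi^2+N\vartheta_t(1+\|z\|_\psi^2)\Big)dt+d\cM_t,\\
d\langle\cM\rangle_t&\leq N\vartheta_t\,\cE_t\,(1+\|z\|_\psi^2)\,dt .
\end{align*}
Here $N$ is independent of $s$ and $x_0$.
\end{lemma}

\begin{proof}
Apply It\^o's formula to $\|P_rz\|_\psi^2$ using \eqref{eq_Pz}, and integrate over $r\in(r_0,s)$. In the term containing $L$, use
$$
2(\psi P_rz,LP_rv)=\partial_r(\psi P_rz,P_rv)+(\psi P_rz,LP_rv)-(\psi P_rv,LP_rz).
$$
By Lemma \ref{lem_comm}, \eqref{eq_g} and the boundedness of $z$ and $F$, we can let $r_0\downarrow0$. We obtain $d\cE=(I_1+I_2+I_3)\,dt+d\cM$, where
\begin{align*}
I_1&=(\psi P_sz,P_sv)-(\psi z,v)+\int_0^s\big((\psi P_rz,LP_rv)-(\psi P_rv,LP_rz)\big)dr,\\
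I_2&=2\int_0^s(\psi P_rz,P_rF)\,dr,\qquad
I_3=\int_0^s\!\int_D\psi(x)\|G_r(x,\cdot)g\|_\cH^2\,dxdr,
\end{align*}
and
$$
d\cM=2\sum_{j,k}\Big(\int_0^s\big(\psi P_rz,P_r(g^je_k)\big)dr\Big)dw^{jk}_t .
$$

By \eqref{eq_contr}, $\|P_sz\|_\psi\leq N\|P_rz\|_\psi$ for $r\leq s$, so that $\|P_sz\|_\psi^2\leq N\cE/s$. Since $v\geq\Lambda z\geq2z$, Lemma \ref{lem_comm} yields
$$
I_1\leq Ns^{-1}\cE-2\|z\|_\psi^2+Ns^{-1/2}\cE^{1/2}\|z\|_\psi\leq Ns^{-1}\cE-\|z\|_\psi^2 .
$$
Since $P_rz\geq0$ and $F\leq K(1+z)$, we have $I_2\leq N(1+\cE)$. By \eqref{eq_g} and \eqref{eq_contr}, $I_3\leq N\vartheta_t(1+\|z\|_\psi^2)$. Finally, the Cauchy-Schwarz inequality gives $d\langle\cM\rangle\leq4\cE I_3\,dt$. The lemma is proved.
\end{proof}

\begin{lemma}\label{lem_massbound}
For $S\geq1$,
$$
\bP\Big(\sup_{t\leq T\wedge\tau_M}\|1+z(t)\|_{L_1}\geq S\Big)\leq NS^{-1}.
$$
If $\lambda=0$, the right-hand side can be replaced by $N(p)S^{-p}$ for any $p\geq2$.
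\end{lemma}

\begin{proof}
Let $\phi=P_r1$. Since $P_r1$ is nonincreasing in $r$, we have $L\phi\leq0$. Also, $\phi\uparrow1$ as $r\downarrow0$. By \eqref{eq_weak},
\begin{equation}\label{eq_m}
d(1+z,\phi)\leq K(1+z,\phi)\,dt+(g\,dW,\phi).
\end{equation}
Thus $e^{-Kt}(1+z,\phi)$, stopped at $\tau_M$, is a nonnegative supermartingale. The first claim follows from the maximal inequality on letting $r\downarrow0$.

Let $\lambda=0$. In Lemma \ref{lem_energy} we then have $\vartheta_t=s^\kappa$. Put $V_t=1+\cE_t+\frac14\int_0^t\|z\|_\psi^2\,dr$. If $s$ is small, then
$$
dV\leq\big(Ns^{-1}V-\tfrac14\|z\|_\psi^2\big)dt+d\cM,\qquad d\langle\cM\rangle\leq Ns^\kappa V(1+\|z\|_\psi^2)\,dt .
$$
Fix $s$ so small, depending on $p$, that the total coefficient of $\|z\|_\psi^2$ in It\^o's formula for $V^p$ is nonpositive. Then the drift of $V^p$ is at most $NV^p$, and Gronwall's lemma gives $\bE V_{T\wedge\tau_M}^p\leq N$. Since $\psi$ is bounded away from zero on $D$,
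$$
\Big[\int_0^{T\wedge\tau_M}\|z\|_{L_2}^2\,dt\Big]_p\leq N .
$$
As $q\leq2$, we have $\|\phi g\|_\cH^2\leq N(1+\|z\|_{L_2}^2)$, uniformly in $r$. Hence \eqref{eq_m}, Gronwall's lemma and the Burkholder-Davis-Gundy inequality give $[\sup_{t\leq T\wedge\tau_M}\|1+z\|_{L_1}]_p\leq N$. This proves the second claim.
\end{proof}

\subsection{A Morrey-type estimate}

Take $S>1+(1+K)|D|$ and define
\begin{equation}\label{eq_tau}
\tau:=T\wedge\tau_M\wedge\inf\{t\leq\tau_M:\|1+z(t)\|_{L_1}\geq S\}.
\end{equation}
A hat denotes multiplication by $1_{0\leq t\leq\tau}$; for instance, $\hat z(t)=z(t)1_{0\leq t\leq\tau}$ for $t\in\bR$. For $p\geq2$ put
\begin{align*}
A(s)&:=\sup_{t,\,x}\,[P_s\hat z(t)(x)]_p,\\
B(s)^2&:=\sup_{t_0,\,x_0}\Big[\frac1s\int_{t_0-s}^{t_0}\int_D\Gamma_s(x-x_0)\hat z(t,x)^2\,dxdt\Big]_{p/2}.
\end{align*}
Both quantities are finite, because $\hat z\leq M$. The next lemma is a reverse H\"older inequality.

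\begin{lemma}\label{lem_rh}
Suppose $\beta+2d\lambda\leq d$. There are $c_0,\eta\in(0,1)$, independent of $M$ and $S$, such that
$$
B(s)\leq N\Big(1+\sup_{\eta s\leq r\leq s}A(r)\Big)\qquad\text{if}\quad\vartheta:=S^{2\lambda}s^\kappa\leq c_0 .
$$
\end{lemma}

\begin{proof}
Fix $x_0$ and $t_0\geq0$, and let $\psi,\cE,\cM$ be as in Lemma \ref{lem_energy}. Note that $\vartheta_t\leq\vartheta$ for $t\leq\tau$. Let $\zeta(t)$ be $0$ for $t\leq t_0-2s$, be $1$ for $t\geq t_0-s$, and be linear in between. Set
$$
I:=\sup_{t\leq t_0\wedge\tau}\zeta(t)\cE_t,\qquad J:=\int_0^{t_0\wedge\tau}\zeta\|z\|_\psi^2\,dt .
$$
We have $\cE_0\leq Ns$ and $0\leq\zeta'\leq1/s$. If $c_0$ is small, Lemma \ref{lem_energy} therefore gives
$$
I+J\leq N\Big(s+\int_{t_0-2s}^{t_0}s^{-1}\hat\cE_t\,dt+\sup_{t\leq t_0\wedge\tau}\Big|\int_0^t\zeta\,d\cM\Big|\Big).
$$
The quadratic variation of the last integral is at most $N\vartheta I(s+J)$. By the Burkholder-Davis-Gundy inequality, the $[\cdot]_{p/2}$-norm of its supremum is at most $N\vartheta^{1/2}[I+J+s]_{p/2}$. Decreasing $c_0$, we absorb this term and get
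\begin{equation}\label{eq_J}
[J]_{p/2}\leq Ns+N\Big[\int_{t_0-2s}^{t_0}s^{-1}\hat\cE_t\,dt\Big]_{p/2}.
\end{equation}

By \eqref{eq_contr}, for any $\eta\in(0,1)$,
$$
s^{-1}\hat\cE_t\leq N\eta\|\hat z(t)\|_\psi^2+s^{-1}\int_{\eta s}^s\|P_r\hat z(t)\|_\psi^2\,dr .
$$
By Minkowski's inequality, $[\|P_r\hat z(t)\|_\psi^2]_{p/2}\leq NA(r)^2$. Insert these bounds into \eqref{eq_J} and take the supremum over $t_0$ and $x_0$. The result is
$$
B(s)^2\leq N\Big(1+\eta B(s)^2+\sup_{\eta s\leq r\leq s}A(r)^2\Big),
$$
with $N$ independent of $\eta$. It remains to choose $\eta$ small.
\end{proof}

\begin{prop}\label{prop_morrey}
Let $\mu$ be given by \eqref{eq_mu}, and let $k_0:=1+2d\lambda/(\alpha\kappa)$. Then for every $p\geq2$,
$$
A(s)\leq NS^{k_0}(1+s^{-\mu}),\qquad s>0 .
$$
\end{prop}

\begin{proof}
Lemma \ref{lem_kernel} $(i)$ and the definition of $\tau$ give
\begin{equation}\label{eq_triv}
A(s)\leq NS(s\wedge1)^{-d/\alpha}.
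\end{equation}
This proves the claim if $d<\alpha$. Let $d\geq\alpha$, so that \eqref{eq_g} and Lemma \ref{lem_rh} are available. Put
$$
s_0:=c_1S^{-2\lambda/\kappa},\qquad \cA:=\sup_{0<s\leq s_0}s^{1-\eps}A(s)<\infty,
$$
where $c_1\leq\min\{c_0^{1/\kappa},1/y_*,\eps/K\}$ will be chosen below. By Lemma \ref{lem_rh},
\begin{equation}\label{eq_BA}
B(r)\leq N(1+r^{\eps-1}\cA),\qquad r\leq s_0 .
\end{equation}

\textbf{Step 1.} We test the equation with the barrier. Fix $t_1\geq0$, $x\in D$ and $s\leq s_0$. Put
$$
t_*:=(t_1+s-s_0)\vee0,\qquad\rho(t):=t_1+s-t,\qquad X_t:=\big(z(t),\phi^x_{\rho(t)}\big).
$$
Then $\rho(t)\in[s,s_0]$ for $t\in[t_*,t_1]$. Since $u_i\geq0$, it follows from \eqref{eq_weak} and \eqref{eq_super} that, for these $t$ and up to $\tau$,
$$
dX_t\leq\Big(\Big(K-\frac{\eps}{\rho}\Big)X_t+K(1,\phi^x_\rho)\Big)dt+(g\,dW,\phi_\rho^x)\leq N\,dt+(g\,dW,\phi^x_\rho).
$$
On $\{t_1\leq\tau\}$, the upper bound in \eqref{eq_two} gives $X_{t_*}\leq N$ if $t_*=0$. If $t_*>0$, then $\rho(t_*)=s_0$ and $X_{t_*}\leq NSs_0^{-d/\alpha}$. Using also the lower bound in \eqref{eq_two}, we obtain
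\begin{equation}\label{eq_step1}
s^{1-\eps}P_s\hat z(t_1)(x)\leq NSs_0^{-d/\alpha}+N\Big|\int_{t_*}^{t_1}(\hat g\,dW,\phi^x_\rho)\Big| .
\end{equation}

\textbf{Step 2.} We estimate the quadratic variation $Q$ of the last integral. By \eqref{eq_phi}, \eqref{eq_g} and Lemma \ref{lem_kernel} $(i)$,
$$
Q\leq NS^{2\lambda}\int_{t_*}^{t_1}\rho(t)^{1+\kappa-2\eps}\int_D\Gamma_{\rho(t)}(x-y)\big(1+\hat z(t,y)\big)^2\,dydt .
$$
Let $r_n=2^{-n}s_0$, $n\geq0$. The times at which $\rho(t)\in(r_n/2,r_n]$ form an interval of length at most $r_n$, and on this interval $\Gamma_{\rho(t)}\leq N\Gamma_{r_n}$. Hence, by \eqref{eq_BA},
$$
[Q]_{p/2}\leq NS^{2\lambda}\sum_{n\geq0}r_n^{2+\kappa-2\eps}\big(1+B(r_n)^2\big)\leq NS^{2\lambda}s_0^\kappa(1+\cA^2)=Nc_1^\kappa(1+\cA^2).
$$

\textbf{Step 3.} Apply the Burkholder-Davis-Gundy inequality in \eqref{eq_step1}, and take the supremum over $t_1$, $x$ and $s$. We get
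$$
\cA\leq NSs_0^{-d/\alpha}+Nc_1^{\kappa/2}(1+\cA),
$$
where $N$ is independent of $c_1$. For small $c_1$ this yields $\cA\leq NS^{k_0}$, which is the claim for $s\leq s_0$. For $s>s_0$, \eqref{eq_triv} gives $A(s)\leq NSs_0^{-d/\alpha}\leq NS^{k_0}$. The proposition is proved.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

We keep the notation of Section \ref{sec_z}, with $\gamma_*$ given by \eqref{eq_mu}. By \eqref{eq_range},
$$
\gamma-1<\frac1\mu,\qquad\frac\lambda\chi=\frac{2\alpha\lambda}{\alpha-\beta}<\frac\alpha d\leq\frac1\mu .
$$
Thus we can fix $\theta$ with $(\gamma-1)\vee(\lambda/\chi)<\theta<1/\mu$, and put
\begin{equation}\label{eq_delta}
\delta:=\min\{1-\theta\mu,\ \theta+1-\gamma,\ \theta\chi-\lambda\}\in(0,1).
\end{equation}

For $h\in(0,1]$ write $R_i=R^{\nu_i,h}$ and $\hat f_i=f_i(u)1_{t\leq\tau}$. Let $Z_i$ be the convolution of Lemma \ref{lem_conv} with $\nu_i$ and $\sigma_i(u)1_{t\leq\tau}$ in place of $\nu$ and $g$. We add and subtract $u_i/h$ in the drift of \eqref{eq_intro}. For $t\leq\tau$, the mild formulation becomes
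\begin{equation}\label{eq_damped}
u_i=Y_i+V_i,\qquad Y_i:=e^{-t/h}P_{\nu_it}u_{0i}+h^{-1}R_i\hat u_i+Z_i,\qquad V_i:=R_i\hat f_i .
\end{equation}

\begin{lemma}\label{lem_Lp}
For every $p\geq2$,
$$
\big[\|\hat z\|_{L_p((0,T)\times D)}\big]_p\leq NS^{k_0}M^{1-\delta}.
$$
\end{lemma}

\begin{proof}
Take $h=M^{-\theta}$. Since $\hat u_i\leq\hat z$ and $\mu<1$, Proposition \ref{prop_morrey} gives
$$
[h^{-1}R_i\hat u_i(t,x)]_p\leq\int_0^\infty h^{-1}e^{-r/h}A(\nu_ir)\,dr\leq NS^{k_0}h^{-\mu}.
$$
By Lemma \ref{lem_conv}, $[Z_i(t,x)]_p\leq NM^{1+\lambda}h^\chi$. In view of \eqref{eq_delta},
\begin{equation}\label{eq_Y}
\big[\|Y_i\|_{L_p((0,T)\times D)}\big]_p\leq NS^{k_0}M^{1-\delta}.
\end{equation}

We estimate $V_i$ for each fixed $\omega$. Let $\|\cdot\|$ denote the norm of $L_p((0,\tau)\times D)$. Since $u_i\geq0$, we have $V_i\geq-|Y_i|$ on $[0,\tau]$. The operator $R_i$ preserves order and $R_i1\leq h$. Hence Assumption \ref{ass_coef} $(iii)$ gives
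$$
b_{ii}V_i\leq NhM^\gamma-\sum_{j<i}b_{ij}R_i\hat f_j .
$$
The identity $R_i-R_j=(\nu_i-\nu_j)LR_iR_j$, which can be checked on the eigenfunctions of $L$, shows that
$$
R_i\hat f_j=V_j+(\nu_i-\nu_j)LR_iV_j .
$$
Thus $\|R_i\hat f_j\|\leq N\|V_j\|$ by Lemma \ref{lem_mr}. Combining the lower and upper bounds for $V_i$, we get
$$
\|V_i\|\leq N\Big(hM^\gamma+\|Y_i\|+\sum_{j<i}\|V_j\|\Big).
$$
By induction on $i$, $\|V_i\|\leq N(hM^\gamma+\sum_j\|Y_j\|)$. Since $hM^\gamma\leq M^{1-\delta}$, the lemma follows from \eqref{eq_damped} and \eqref{eq_Y}.
\end{proof}

The exponents $\delta$ and $k_0$ do not depend on $p$. This allows us to pass to the supremum norm.

\begin{proof}[Proof of Theorem \ref{thm_main}]
\textbf{Step 1.} Let $|u_0|\leq K$. We use \eqref{eq_damped} once more, now with
$$
h=M^{-n},\qquad n:=\ell\vee\frac{2(1+\lambda)}\chi .
$$
Then $V_i\leq NhM^\ell\leq N$ by Assumption \ref{ass_coef} $(iii)$. By Lemma \ref{lem_conv},
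$$
\Big[\sup_{t\leq T}\|Z_i(t)\|_{L_\infty}\Big]_p\leq NM^{1+\lambda}h^{\chi/2}\leq N .
$$
Let $p\geq2$ be so large that $n(1+d/\alpha)/p\leq\delta/2$. In particular, $p>1+d/\alpha$. By Lemma \ref{lem_kernel} $(i)$ and H\"older's inequality, for $t\leq T$,
\begin{align*}
h^{-1}\|R_i\hat u_i(t)\|_{L_\infty}&\leq N\int_0^th^{-1}e^{-r/h}r^{-d/\alpha p}\|\hat z(t-r)\|_{L_p}\,dr\\
&\leq Nh^{-(1+d/\alpha)/p}\|\hat z\|_{L_p((0,T)\times D)} .
\end{align*}
Since $u_i\geq0$, these upper bounds and Lemma \ref{lem_Lp} give
\begin{equation}\label{eq_sup}
\Big[\sup_{t\leq\tau}\|z(t)\|_{L_\infty}\Big]_p\leq NS^{k_0}M^{1-\delta/2}.
\end{equation}

\textbf{Step 2.} Take $S=M^{\delta/4k_0}$, which is admissible in \eqref{eq_tau} for large $M$. Suppose that $\tau_M\leq T$. Then either $\|1+z\|_{L_1}$ reaches $S$ on $[0,T\wedge\tau_M]$, or $\tau=\tau_M$ and $\sup_{t\leq\tau}\|z(t)\|_{L_\infty}\geq M$. By Lemma \ref{lem_massbound}, \eqref{eq_sup} and Chebyshev's inequality,
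\begin{equation}\label{eq_tail}
\bP(\tau_M\leq T)\leq NM^{-\delta/4k_0}+NM^{-p\delta/4}.
\end{equation}
Thus $\tau_M\uparrow\infty$ almost surely. By Lemma \ref{lem_local}, the local solutions define a unique global solution.

The event $\{\tau_M\leq T\}$ coincides with $\{\sup_{t\leq T,\,x}|u|\geq M\}$. Hence \eqref{eq_tail} proves \eqref{eq_moment} for any $\delta_0<\delta/4k_0$. If $\lambda=0$, the second part of Lemma \ref{lem_massbound} replaces the first term in \eqref{eq_tail} by $NM^{-p\delta/4k_0}$. Since $p$ is arbitrary, all moments are finite. This proves $(ii)$.

\textbf{Step 3.} For general $u_0$, solve the system with the initial data $u_01_{\Omega_l}$, where $\Omega_l=\{\sup_x|u_0|\leq l\}\in\cF_0$ and $l=1,2,\dots$. By uniqueness, the solutions with indices $l'\geq l$ agree on $\Omega_l$, and so they define the desired solution. The theorem is proved.
\end{proof}

\appendix

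\section{Local solvability and nonnegativity}\label{app}

For completeness we record the standard construction of local solutions. Put
$$
\pi_M(u):=\big((u_i\vee0)\wedge M\big)_{i=1}^m,\qquad f^M:=f\circ\pi_M,\qquad \sigma^M:=\sigma\circ\pi_M .
$$

\begin{lemma}\label{lem_local}
Suppose that Assumptions \ref{ass_noise} and \ref{ass_coef} hold, and let $u_0$ be as in Theorem \ref{thm_main} with $|u_0|\leq K<M$. Then \eqref{eq_mild} with $(f^M,\sigma^M)$ in place of $(f,\sigma)$ has a unique solution $u^M$. It has continuous paths in $\cC^m$ and nonnegative components.

Let $\tau_M:=\inf\{t:\sup_x|u^M(t,x)|\geq M\}$. On $[0,\tau_M]$, the process $u^M$ solves \eqref{eq_intro}, and it coincides with $u^{M'}$ for $M'>M$ and with any global solution.
\end{lemma}

\begin{proof}
The coefficients $f^M$ and $\sigma^M$ are bounded and globally Lipschitz. Integrating the bound of Lemma \ref{lem_noise} with $\lambda_0=0$, we get
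\begin{equation}\label{eq_HS}
\sum_{j,k}\|P_s(g^je_k)\|_{L_2}^2\leq N(s\wedge1)^{-\beta/\alpha}\||g|\|_{L_2}^2 .
\end{equation}
Since $\beta<\alpha$, the contraction principle gives a unique solution with $\sup_{t\leq T}\bE\|u^M(t)\|_{L_2}^2<\infty$ for all $T$. The stochastic integral has continuous paths in $\cC$ by Lemma \ref{lem_conv}. The same is true of the deterministic integral, whose integrand is bounded.

Let $u^{M,n}$ be the solution obtained by keeping only $e_1,\dots,e_n$ in the noise. These functions are bounded, so $u^{M,n}$ is a variational solution. As in the maximum principles of \cite{K07,KR25}, apply It\^o's formula to $\|u_i^{M,n}\wedge0\|_{L_2}^2$. The contribution of $L$ is nonpositive by the Markov property of its Dirichlet form. On the set $\{u_i^{M,n}<0\}$ we have $f_i^M\geq0$ and $\sigma_i^M=0$. Thus $\bE\|u_i^{M,n}(t)\wedge0\|_{L_2}^2\leq0$.

By \eqref{eq_HS}, the function $y_n(t)=\bE\|u^{M,n}(t)-u^M(t)\|_{L_2}^2$ satisfies, for $t\leq T$,
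$$
y_n(t)\leq N(M,T)\int_0^t(t-r)^{-\beta/\alpha}y_n(r)\,dr+\eps_n(t).
$$
Here $\eps_n(t)$ is the contribution of the modes $k>n$ to the stochastic integral in the equation for $u^M$. It tends to zero boundedly. By Gronwall's lemma for singular kernels, $y_n(t)\to0$. Hence $u^M$ is nonnegative.

Therefore $\pi_M(u^M)=u^M$ on $[0,\tau_M]$, and $u^M$ solves \eqref{eq_intro} there. The last assertion follows from \eqref{eq_HS} and Gronwall's lemma, applied to the difference of two solutions up to the first time at which one of them reaches $M$. The lemma is proved.
\end{proof}

\end{document}
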